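\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{scheme*}{Scheme}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\bC}{\bar C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Dirty MIMO Multiple-Access Channel with General Channel Matrices: A Formula for Two Users, Uncomputability for Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dirty multiple-input multiple-output (MIMO) multiple-access channel, each transmitter knows one of several additive interferences. Khina, Kochman and Erez found its capacity at high signal-to-noise ratio (SNR) when every channel matrix has full row rank. They left general matrices open, and suggested that projecting the output onto a full-rank channel is optimal. We determine the high-SNR capacity region for two users with arbitrary channel matrices. It is given by a formula in the principal angles between the two column spaces. Projection is optimal when the ranks are equal, but can lose half of the rate when they are not. We also determine the high-SNR capacity region for any number of users when the smallest rank is one, or one less than the number of receive antennas. Finally, we show that no general computable formula exists: for four users with rational channel matrices, no algorithm approximates the sum-capacity to within one nat, even when the interferences are i.i.d.\ Gaussian. All of these results rest on a new outer bound, in which the users compete for the Fisher information matrix of the channel output.
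\end{abstract}

\section{Introduction}

Costa \cite{Costa} proved that in the Gaussian channel
\[
 y=x+s+z,
\]
an interference $s$ that the transmitter knows in advance costs no rate. Lattice strategies extend this to arbitrary interference sequences \cite{ESZ}.

Knowledge of the interference is less useful when it is distributed. In the dirty multiple-access channel (DMAC) of Philosof, Zamir, Erez and Khisti \cite{PZEK}, each of $K$ users knows one of $K$ interferences. The sum-capacity is then at most the individual capacity of the weakest user, and lattice strategies approach this bound at high SNR. Further results on scalar channels of this kind appear in \cite{Wang,ZG,YLSP}.

Khina, Kochman and Erez \cite{KKE} studied the MIMO DMAC
\begin{equation}\label{eq:model}
 y=\sum_{k=1}^K (H_kx_k+s_k)+z
\end{equation}
with $N$ receive antennas. They showed that the weakest individual capacity is again the high-SNR sum-capacity, provided that every $H_k$ has rank $N$. Each transmitter must therefore have at least as many antennas as the receiver, which is seldom true of an uplink. Without this assumption, a user knows interference in directions in which it cannot transmit. The closing section of \cite{KKE} poses this case as an open problem. It notes that the known outer bound is no longer tight, and suggests that it is optimal to project the output so that all the channel matrices have full row rank.

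We obtain three results on this problem.
\begin{enumerate}
\item \emph{Two users} (Theorem~\ref{thm:two}). For arbitrary $H_1,H_2$ we find the capacity region up to an explicit error of order $\min\{P_1,P_2\}^{-1/2}$, where $P_k$ are the powers. For instance, if the users have the same rank and the same high-SNR individual capacity $\bC$, the sum-capacity is
\[
 \bC+\sum_i\log\cos(\theta_i/2)+o(1),
\]
where $\theta_i$ are the principal angles between the column spaces. The suggestion of \cite{KKE} is correct for two users of equal rank, and false in general.
\item \emph{Any number of users} (Theorem~\ref{thm:K}). Let $r$ be the smallest rank. A convex program gives the high-SNR capacity region when $r=1$ or $r=N-1$. Together with \cite{KKE}, this covers every channel with $N\le3$. For every $r$ we find the high-SNR sum-capacity to within $r/2$ nats, whatever $K$ and $N$ are.
\item \emph{Uncomputability} (Theorem~\ref{thm:unc}). For $K=4$, no algorithm approximates the sum-capacity to within one nat. Thus a gap like the one in the previous result cannot be avoided.
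\end{enumerate}

The outer bounds of \cite{PZEK,KKE} treat one user at a time. Ours couples the users through a single matrix, the Fisher information $J$ of the output given the messages, which satisfies $0\preceq J\preceq I$. To approach the individual capacity of user $k$, the matrix $J$ must be close to the identity on the column space of $H_k$ and close to zero on its complement. Users with different column spaces therefore compete. We also show that, on a class of channels, any code that nearly meets the bound has a multi-letter Fisher matrix that is nearly a projection. Deciding whether a suitable projection exists is as hard as quantum graph coloring, which is undecidable \cite{Harris,CM} as a consequence of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}.

Our inner bound is a matrix version of the lattice strategies of \cite{PZEK}. Projection onto directions between principal vectors was used for two-way relaying in \cite{YYC}, and orthogonal designs \cite{TJC} were used for dimension reduction at a receiver in \cite{DE}. Undecidability is known for network coding \cite{Li}, and nonlocal games have been used to prove hardness and undecidability results for other capacities \cite{LALS,Mestel,BMZ}. The channel here is classical, and the users share no entanglement. Noncommuting matrices arise only from coding across time.

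Section~\ref{s:model} defines the problem and Section~\ref{s:back} collects known tools. Section~\ref{s:bounds} gives the general bounds. Sections~\ref{s:two} and~\ref{s:K} evaluate them for two users and for $K$ users. Section~\ref{s:unc} proves uncomputability, and Section~\ref{s:disc} lists what remains open.

\section{Problem Statement}\label{s:model}

In \eqref{eq:model}, $K\ge2$, all quantities are real, and the noise $z\sim\mathcal N(0,I_N)$ is i.i.d.\ over time. The matrices $H_k\ne0$ are known everywhere. Inputs in the kernel of $H_k$ are useless, so we take $H_k$ to be $N\times r_k$ of rank $r_k$. Logarithms are natural, and $\|\cdot\|$ is the Euclidean or Frobenius norm.

In a code of length $n$, user $k$ maps its message $w_k$, of rate $R_k$, and its whole interference sequence to an input of energy at most $nP_k$. The messages are independent and uniform. As in \cite{PZEK}, we allow dithers: all terminals share randomness that is independent of the messages, the interferences and the noise. A rate tuple is achievable if the error probability can be made to vanish as $n\to\infty$, uniformly over all fixed interference sequences. The sum-capacity is denoted by $C$. Our inner bounds allow any division of the sum-rate among the users, so results on $C$ describe the whole capacity region.

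We write $C^Q$ for the sum-capacity when the interferences are instead independent and i.i.d.\ $\mathcal N(0,QI_N)$. In that model the shared randomness can be fixed, so $C^Q$ is also the sum-capacity with deterministic codes. Clearly $C\le C^Q$ for every $Q$.

The individual capacity of user $k$ and its high-SNR approximation are
\[
 C_k=\max_{S\succeq0,\ \tr S\le P_k}\tfrac12\log\det(I+H_kSH_k^T),\qquad
 \bC_k=\tfrac12\log\det\Big(\frac{P_k}{r_k}H_k^TH_k\Big).
\]
We measure the distance from the high-SNR limit by
\[
 \eps=\max_k\frac{\sqrt{r_k/P_k}}{\sigma_{\min}(H_k)},
\]
and assume $\eps\le1$ in every statement that involves $\eps$.

Let the columns of $V_k$ and $V_k^\perp$ be orthonormal bases of the column space of $H_k$ and of its orthogonal complement. For an $N\times N$ matrix $X\succeq0$, put
\[
 F_k(X)=\bC_k+\tfrac12\log\det(V_k^TXV_k),\qquad
 F_k^\perp(X)=\bC_k+\tfrac12\log\det(V_k^{\perp T}XV_k^\perp).
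\]
An empty determinant equals one. The $n$-fold time extension of a matrix $M$ is $M^{(n)}=M\otimes I_n$. We omit the superscript when $M$ acts on a sequence of vectors.

\section{Background}\label{s:back}

\subsection{Fisher Information}

Let $u$ be a random vector with finite second moment, and let $v=u+z_t$, where $z_t\sim\mathcal N(0,tI)$ is independent of $u$. The negative score of $v$ is $\rho_v=-\nabla\log p_v(v)=\E[z_t|v]/t$, and its Fisher matrix is $J(v)=\E\rho_v\rho_v^T$. We use the following standard facts; see \cite{Stam,Zamir,Rioul}.
\begin{itemize}
\item[(F1)] $\E\rho_vz_t^T=tJ(v)$ and $\E\,\mathrm{Cov}(z_t|v)=tI-t^2J(v)$. Hence $0\preceq tJ(v)\preceq I$.
\item[(F2)] If $v'$ is independent of $v$, then $\rho_{v+v'}=\E[\rho_v|v+v']$. Hence $\E\|\rho_v-\rho_{v+v'}\|^2=\tr J(v)-\tr J(v+v')$.
\item[(F3)] De Bruijn's identity: $\frac{d}{dt}h(u+z_t)=\frac12\tr J(u+z_t)$.
\item[(F4)] Stam's inequality: $\tr J(\sum_{k=1}^Kv_k)\le K^{-2}\sum_k\tr J(v_k)$ for independent $v_k$.
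\item[(F5)] For independent $\xi\sim\mathcal N(0,\sigma^2I)$, we have $h(v+H\xi)-h(v)\le\frac12\log\det(I+\sigma^2H^TJ(v)H)$. This is the matrix Fisher information inequality, integrated by de Bruijn's identity.
\end{itemize}

\subsection{Quantum Colorings}

For a finite graph $\Gamma=(\mathcal V,\mathcal E)$ with at least one edge, define
\[
 q(\Gamma)=\inf\ \frac1d\sum_{uv\in\mathcal E}\ \sum_{c\in\mathbb Z_3}\tr(\Pi_{u,c}\Pi_{v,c}).
\]
The infimum is over all $d$ and all orthogonal projections $\Pi_{v,c}$ on $\mathbb C^d$ with $\sum_c\Pi_{v,c}=I$ for every vertex $v$. The number $|\mathcal E|-q(\Gamma)$ is the noncommutative Max-3-Cut of $\Gamma$.

\begin{thm}[Harris \cite{Harris}; see also Culf and Mastel \cite{CM}]\label{thm:harris}
There is a constant $q_0>0$ such that no algorithm distinguishes graphs with $q(\Gamma)=0$ from graphs with $q(\Gamma)\ge q_0$.
\end{thm}

\section{Bounds for General Channel Matrices}\label{s:bounds}

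\subsection{Outer Bound}

Fix a code of length $n$, and let the interferences be Gaussian with variance $Q$. Vectors now denote whole blocks. Let $T$ consist of the messages and the shared randomness. The vectors $u_k=H_kx_k+s_k$ are independent given $T$. For an independent Gaussian vector $\zeta$, define the entropy deficits
\begin{align*}
 D(\zeta)&=\tfrac N2\log(2\pi eKQ)-\tfrac1n h\big(\textstyle\sum_ku_k+\zeta\,\big|\,T\big),\\
 D_k(\zeta)&=\tfrac N2\log(2\pi eQ)-\tfrac1n h(u_k+\zeta\,|\,T).
\end{align*}
Let $z_t$ be an independent standard Brownian motion in $\R^{Nn}$, and put
\[
 y_t=\textstyle\sum_ku_k+z_t,\qquad g(t)=D(z_t),\qquad g_k(t)=D_k(z_t).
\]
Thus $y_1$ is the channel output. Let $J_t$ be the Fisher matrix of $y_t$ given $T$; it is a function of $T$. Let $\bar J_t$ be the $N\times N$ matrix obtained by averaging its single-instant blocks over time and over $T$, and put $j(t)=\tr\bar J_t$. By (F1) and (F3),
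\[
 0\preceq t\bar J_t\preceq I,\qquad g'(t)=-j(t)/2 .
\]
Finally, set
\[
 \eta=N\sqrt{2/Q}\,\Big(\eps^{-1/2}+2\sum_k\|H_k\|\sqrt{P_k}\Big),\qquad c_k=\frac{r_k\eps}2+\eta .
\]
Note that $\eta\to0$ as $Q\to\infty$. The following proposition is proved in Appendix~\ref{a:outer}.

\begin{prop}[Fisher-matrix outer bound]\label{prop:outer}
Along any sequence of codes with vanishing error probability,
\begin{equation}\label{eq:fano}
 \textstyle\sum_kR_k\le g(1)+\eta+o(1).
\end{equation}
For every code, every user $k$ and every $0<t\le1/\eps$,
\begin{align}
 g(t)&\le g_k(t)+\eta,\label{eq:single}\\
 g(t)&\le\frac1{2n}\E\log\det\Big(\frac{P_k}{r_k}H_k^{(n)T}(J_t+\eps I)H_k^{(n)}\Big)+c_k
 \le F_k(\bar J_t+\eps I)+c_k,\label{eq:in}\\
 g(t)&\le F_k^\perp(I-t\bar J_t)-\frac{r_k}2\log t+c_k.\label{eq:out}
\end{align}
\end{prop}

\subsection{Inner Bound}

Each user quantizes its interference to a common structured set. It cancels part of the quantization error and leaves the rest as noise. The shape of the quantization cell may differ between users, so a user can make its cell thin in the directions in which it cannot transmit.

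\begin{thm}\label{thm:inner}
Let $m,d\ge1$. Let $A$, $G_k$ and $E_k$ be matrices of sizes $d\times Nm$, $r_km\times d$ and $d\times d$. Suppose that $\|G_k\|^2\le mP_k$ and that $\Sigma=AA^T+\sum_kE_kE_k^T$ is nonsingular. Then all nonnegative rate tuples with
\begin{equation}\label{eq:inner}
 \sum_kR_k<\frac1m\Big[\min_k\log\big|\det(AH_k^{(m)}G_k+E_k)\big|-\frac12\log\det\Sigma\Big]
\end{equation}
are achievable.
\end{thm}

By passing to the time-extended channel we may assume $m=1$. Put $M_k=AH_kG_k+E_k$. Scale each pair $(G_k,E_k)$ down so that all the $|\det M_k|$ equal the same number $\mu>0$ and $\|G_k\|^2<P_k$. This does not increase $\det\Sigma$, and it can be done with arbitrarily small loss in \eqref{eq:inner}. Fix small $\delta,\delta'>0$.

\begin{scheme*}
\ \\
\textbf{Offline:}
\begin{itemize}
\item Let $\mathcal B=\{v\in\R^{dn}:\|v\|^2\le dn\}$. Take $L$ so large that each $M_k\mathcal B$ embeds in the torus $\R^{dn}/L\mathbb Z^{dn}$, and that $p_0=e^{\delta n}L^{dn}\mu^{-n}(2\pi e)^{-dn/2}$ is at least one. Put $p=\lceil p_0\rceil$.
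\item Draw $\lambda$, and a point $\mathsf c_k(w_k)$ for every user and message, independently and uniformly on the torus.
\end{itemize}
\textbf{Transmitter $k$:}
\begin{itemize}
\item Finds the least $i_k\in\{0,\dots,p-1\}$ such that $\mathsf c_k(w_k)+i_k\lambda-As_k\equiv M_kv_k$ for some $v_k\in\mathcal B$.
\item Sends $x_k=G_kv_k$. It sends zero if there is no such $i_k$, or if $\|G_kv_k\|^2>nP_k$.
\end{itemize}
\textbf{Receiver:}
\begin{itemize}
\item Looks for a unique message tuple $(\hat w_k)$ such that $Ay-\sum_k\mathsf c_k(\hat w_k)\equiv i\lambda+\tilde z$ for some $0\le i<Kp$ and some $\tilde z$ with $\|\Sigma^{-1/2}\tilde z\|^2\le(1+\delta')dn$.
\end{itemize}
\end{scheme*}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Fix the messages and the interferences. The $p$ points examined by transmitter $k$ are uniform and pairwise independent. Since $\mathrm{vol}\,\mathcal B=(2\pi e)^{dn/2}e^{-o(n)}$, the expected number of them in $M_k\mathcal B$ is $e^{\delta n-o(n)}$. By Chebyshev's inequality, $i_k$ exists with probability tending to one.

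Given $\lambda$, the searches of the $K$ transmitters are independent. On the event that its search succeeds, $v_k$ has density at most $p\mu^nL^{-dn}\le2e^{\delta n}(2\pi e)^{-dn/2}$ on $\mathcal B$. This is at most $2e^{\delta n}$ times the standard Gaussian density. When all users send $G_kv_k$,
\[
 Ay\equiv\sum_k\mathsf c_k(w_k)+\Big(\sum_ki_k\Big)\lambda+\tilde z,\qquad \tilde z=Az-\sum_kE_kv_k .
\]
If the $v_k$ were standard Gaussian, the events $\|G_kv_k\|^2>nP_k$ and $\|\Sigma^{-1/2}\tilde z\|^2>(1+\delta')dn$ would have exponentially small probability, with exponents that do not depend on $\delta$. Their true probabilities are larger by a factor of at most $(2e^{\delta n})^K$, so they vanish when $\delta$ is small enough.

For a wrong message tuple, $\sum_k\mathsf c_k(\hat w_k)$ is uniform and independent of $(y,\lambda)$. By a volume bound, it passes the test with probability at most
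\[
 2Ke^{\delta n}\mu^{-n}(\det\Sigma)^{n/2}(1+\delta')^{dn/2}.
\]
Take a union bound, and let $\delta$ and then $\delta'$ tend to zero.
\end{proof}

\begin{corol}\label{cor:gap}
For all channel matrices and all powers, $\min_kC_k-\frac N2\log(K+1)\le C\le\min_kC_k$.
\end{corol}

\begin{proof}
The upper bound is that of \cite{KKE}. Let $S_k$ attain $C_k$. By the polar decomposition there is $G_k$ with $\|G_k\|^2=\tr S_k$ and $H_kG_k=(H_kS_kH_k^T)^{1/2}$. Take $m=1$ and $A=E_k=I_N$, and use $(1+\sqrt x)^2\ge1+x$.
\end{proof}

When all ranks equal $r$, the choice $d=rm$, $G_k=\sqrt{P_k/r}\,I$, $E_k=0$ gives the \emph{projection rate}
\begin{equation}\label{eq:proj}
 R(A)=\min_k\Big[\bC_k+\frac1m\log\big|\det(AV_k^{(m)})\big|\Big]-\frac1{2m}\log\det(AA^T).
\end{equation}

\section{Two-User MIMO DMAC}\label{s:two}

Let $r_1\le r_2$ and $\nu=r_2-r_1$. The singular-value decomposition of $V_1^TV_2$ gives orthonormal bases $a_1,\dots,a_{r_1}$ and $b_1,\dots,b_{r_2}$ of the two column spaces such that $a_i^Tb_i=\cos\theta_i$ and $a_i^Tb_l=0$ for $l\ne i$. The numbers $\theta_i\in[0,\pi/2]$ are the principal angles. Define
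\begin{equation}\label{eq:Rstar}
 R^*=\max_{\substack{0\le\phi_i\le\theta_i\\0\le\beta\le1}}\min\Big\{\bC_1+\sum_{i=1}^{r_1}\log\cos\phi_i+\frac\nu2\log(1-\beta),\ \ 
 \bC_2+\sum_{i=1}^{r_1}\log\cos(\theta_i-\phi_i)+\frac\nu2\log\beta\Big\},
\end{equation}
where the terms in $\beta$ are absent if $\nu=0$.

\begin{thm}\label{thm:two}
For any $H_1$ and $H_2$, all nonnegative rate pairs with $R_1+R_2<R^*$ are achievable, and
\[
 R^*\le C\le R^*+N\eps .
\]
\end{thm}

\begin{proof}
\emph{Achievability.} Take $m=1$ and $d=r_2$. For $i\le r_1$, let row $i$ of $A$ be the unit vector in the span of $a_i,b_i$ at angle $\phi_i$ from $a_i$ and $\theta_i-\phi_i$ from $b_i$. For $i>r_1$, let row $i$ be $b_i$. These rows are orthonormal. Put
\[
 G_1=\sqrt{P_1/r_1}\,[\,I_{r_1}\ \ 0\,],\quad E_1=\sqrt{(1-\beta)/\beta}\,\diag(0,I_\nu),\quad G_2=\sqrt{P_2/r_2}\,I,\quad E_2=0 .
\]
Then $\det\Sigma=\beta^{-\nu}$, and
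\[
 |\det M_1|=e^{\bC_1}\Big(\frac{1-\beta}\beta\Big)^{\nu/2}\prod_i\cos\phi_i,\qquad |\det M_2|=e^{\bC_2}\prod_i\cos(\theta_i-\phi_i).
\]
Theorem~\ref{thm:inner} gives \eqref{eq:Rstar}.

\emph{Converse.} Put $X=(\bar J_1+\eps I)/(1+\eps)$. Then $0\preceq X\preceq I$ and $I-\bar J_1=(1+\eps)(I-X)$. Apply \eqref{eq:out} to user 1 and \eqref{eq:in} to user 2:
\begin{equation}\label{eq:twoX}
 g(1)\le\min\{F_1^\perp(I-X),\,F_2(X)\}+N\eps+\eta .
\end{equation}
For each $i$ with $\theta_i>0$, let $a_i^\perp=(b_i-a_i\cos\theta_i)/\sin\theta_i$. Define $\alpha_i,\alpha_i'\in[0,\pi/2]$ by
\[
 a_i^{\perp T}(I-X)a_i^\perp=\cos^2\alpha_i,\qquad b_i^TXb_i=\cos^2\alpha_i' .
\]
The Cauchy--Schwarz inequality for the forms $X$ and $I-X$ gives
\[
 \sin\theta_i=a_i^{\perp T}Xb_i+a_i^{\perp T}(I-X)b_i\le\sin\alpha_i\cos\alpha_i'+\cos\alpha_i\sin\alpha_i'=\sin(\alpha_i+\alpha_i').
\]
Hence $\alpha_i+\alpha_i'\ge\theta_i$. With $\phi_i=\min\{\alpha_i,\theta_i\}$, we get $\cos\alpha_i\le\cos\phi_i$ and $\cos\alpha_i'\le\cos(\theta_i-\phi_i)$. Put $\phi_i=0$ if $\theta_i=0$, and let $\beta$ be the mean of $b_l^TXb_l$ over $l>r_1$.

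The vectors $a_i^\perp$ and $b_l$, $l>r_1$, are orthonormal and are orthogonal to the column space of $H_1$. Complete them to an orthonormal basis of its complement. Apply Hadamard's inequality to $I-X$ in this basis, and to $X$ in the basis $(b_i)$. Bound the diagonal entries not considered above by one, and use the concavity of the logarithm for the indices $l>r_1$. This bounds $F_1^\perp(I-X)$ and $F_2(X)$ by the two expressions in \eqref{eq:Rstar}. By \eqref{eq:fano} and \eqref{eq:twoX}, $C^Q\le R^*+N\eps+2\eta$. Now let $Q\to\infty$.
\end{proof}

The error $N\eps$ vanishes as $\min\{P_1,P_2\}\to\infty$, however the two powers are related. Two cases have closed forms, the first by concavity and symmetry, and the second by equating the two expressions in \eqref{eq:Rstar}.

\begin{corol}
If $r_1=r_2$ and $\bC_1=\bC_2$, then $R^*=\bC_1+\sum_i\log\cos(\theta_i/2)$. If the column space of $H_1$ is strictly contained in that of $H_2$, then
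\[
 R^*=-\frac\nu2\log\big(e^{-2\bC_1/\nu}+e^{-2\bC_2/\nu}\big).
\]
\end{corol}

When $r_1=r_2$, the scheme that attains $R^*$ is a projection, as suggested in \cite{KKE}. When the ranks differ, projection can be far from optimal.

\begin{example}
Let $H_1=(1,0)^T$, $H_2=I_2$, $P_1=P^2$ and $P_2=2P$. Then $C=\log P-\frac12\log2+o(1)$. A projection after which $H_1$ has full row rank keeps at most one dimension per channel use. The individual capacity of user 2, and with it the sum-rate, is then at most $\frac12\log(1+2P)$. Half of the rate is lost.
\end{example}

\section{$K$-User MIMO DMAC}\label{s:K}

Let $r=\min_kr_k$ and $\mathcal K=\{k:r_k=r\}$. Define the convex programs
\[
 U=\max_{X\succeq0,\ \tr X=r}\ \min_{k\in\mathcal K}F_k(X),\qquad
 U^\perp=\max_{X\succeq0,\ \tr X=N-r}\ \min_{k\in\mathcal K}F_k^\perp(X),
\]
the second for $r<N$. The trace of the Fisher matrix of a code need not equal $r$. However, it is proportional to the derivative of $g$, so Proposition~\ref{prop:outer} yields differential inequalities.

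\begin{prop}[$K$-user outer bound]\label{prop:K}
$C\le U+N\eps$, and if $r<N$ then $C\le U^\perp+N\eps$.
\end{prop}

\begin{proof}
Let $c=r\eps/2+\eta$. Normalizing $\bar J_t+\eps I$ to have trace $r$ in \eqref{eq:in} gives
\[
 g(t)\le U+c+\frac r2\log\frac{j(t)+N\eps}r .
\]
For any number $\bar U\ge U$, define
\begin{equation}\label{eq:psi}
 \psi(t)=\exp\frac{2(\bar U+c-g(t))+N\eps t}r .
\end{equation}
Since $g'=-j/2$, on $(0,1]$ we have
\begin{equation}\label{eq:ode}
 \psi'(t)=\psi(t)\,\frac{j(t)+N\eps}r\ge1 .
\end{equation}
As $\psi$ is positive, $\psi(t)\ge t$. With $\bar U=U$ and $t=1$, this gives $g(1)\le U+N\eps+\eta$.

Next put $f(t)=g(t)+\frac r2\log t-U^\perp-c$. Normalizing $I-t\bar J_t$ in \eqref{eq:out} gives, for $t\le1/\eps$,
\[
 f(t)\le\frac{N-r}2\log\frac{N-tj(t)}{N-r}\le\frac{r-tj(t)}2=tf'(t).
\]
So $f\le r/2$, and $f(t)/t$ is nondecreasing. Therefore $f(1)\le\eps f(1/\eps)\le r\eps/2$, that is, $g(1)\le U^\perp+r\eps+\eta$. In both cases, apply \eqref{eq:fano} and let $Q\to\infty$.
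\end{proof}

\begin{thm}\label{thm:K}
Suppose that all ranks equal $r$. Then
\begin{align*}
 U\le C&\le U+N\eps&&\text{if $r=1$ or $r=N$},\\
 U^\perp\le C&\le U^\perp+N\eps&&\text{if $r=N-1$},\\
 U-r/2\le C&\le U+N\eps&&\text{for every $r$}.
\end{align*}
For arbitrary ranks with minimum $r$, the same bounds hold up to $o(1)$ as the powers tend to infinity with fixed ratios.
\end{thm}

\begin{proof}
Only the lower bounds remain. Assume first that the ranks are equal, and let $X$ attain the relevant maximum. For $r=N$, which is the case of \cite{KKE}, take $A=I$ in \eqref{eq:proj}.

Let $r=1$. By the Hurwitz--Radon construction (see \cite{TJC}), for some $m$ there is a linear map $v\mapsto\Omega(v)$ from $\R^N$ to $m\times m$ matrices with $\Omega(v)^T\Omega(v)=\|v\|^2I$. Define $A$ by $A(v\otimes I_m)=\Omega(X^{1/2}v)$. Then
\begin{equation}\label{eq:HR}
 AA^T=(\tr X)I=I,\qquad|\det A(v\otimes I_m)|=(v^TXv)^{m/2},
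\end{equation}
and so $R(A)=U$.

Let $r=N-1$. Again $\tr X=1$. Construct $A'$ as in \eqref{eq:HR}, and let the rows of $A$ complete those of $A'$ to an orthonormal basis. Complementary minors of an orthogonal matrix have equal absolute values. Hence $|\det(AV_k^{(m)})|=|\det A'(V_k^\perp\otimes I_m)|$, and $R(A)=U^\perp$.

For general $r$, put $d=rm$ and $A=\Xi\,(X^{1/2})^{(m)}$, where $\Xi$ is a $d\times Nm$ matrix of independent standard Gaussians. Then $|\det(AV_k^{(m)})|=\det(V_k^TXV_k)^{m/2}|\det\Xi_k|$, where $\Xi_k$ is a $d\times d$ standard Gaussian matrix. Its squared determinant is distributed as a product of independent $\chi^2$ variables with $1,\dots,d$ degrees of freedom. So, in probability as $m\to\infty$,
\[
 \log|\det\Xi_k|=\tfrac d2\log(d/e)+o(d),\qquad \log\det(AA^T)\le d\log(\|A\|^2/d)=d\log d+o(d).
\]
Thus $R(A)\ge U-r/2-o(1)$.

Now let the ranks be arbitrary, with all $P_k$ proportional to $P$. Choose $A$ as above for the users in $\mathcal K$; it does not depend on $P$. After an arbitrarily small perturbation, $AH_k^{(m)}$ has rank $rm$ for every $k$. Each user outside $\mathcal K$ can then choose $G_k$ with $\log|\det(AH_k^{(m)}G_k)|=\frac{rm}2\log P+O(1)$. Apply Theorem~\ref{thm:inner} to the direct sum of $L$ copies of these matrices and one copy of the matrices of Corollary~\ref{cor:gap}. The log-determinant of user $k$ is $\frac12(Lrm+r_k)\log P+O(1)$. For large $P$, the minimum in \eqref{eq:inner} is therefore attained in $\mathcal K$. The rate is then within $O(1/L)$ of the projection rate of the users in $\mathcal K$, uniformly in $P$. Let $P\to\infty$ and then $L\to\infty$.
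\end{proof}

\begin{example}
Let $N=2$, $P_k=P$ and $H_k=(\cos\frac{\pi k}K,\sin\frac{\pi k}K)^T$. The choice $X=I/2$ is optimal, so $C=\frac12\log(P/2)+o(1)$ for every $K$. Projecting the output onto a fixed line leaves some user a gain of at most $\sin\frac\pi{2K}$. This is suboptimal for $K\ge3$, by an amount that is unbounded in $K$. The optimal projection above mixes different time instants.
\end{example}

\section{Uncomputability of the Sum-Capacity}\label{s:unc}

For $r=1$, a suitable projection always exists. We show that for larger $r$, the outer bound can be approached only if a certain system of matrix equations has approximate solutions. We then encode quantum colorings in this system.

\subsection{When the Outer Bound Is Attained}

For a matrix $M$ with at least as many rows as columns, let $\dist(M)$ be its distance from the set of isometries, that is, matrices with orthonormal columns. In terms of singular values, $\dist(M)^2=\sum_i(\sigma_i(M)-1)^2$. In particular, $\dist(M)\le\|M^TM-I\|$.

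\begin{defn}
The \emph{defect} of $N\times r$ matrices $H_1,\dots,H_K$ is
\[
 \Delta=\inf_{n\ge1}\ \inf_{W\in\R^{rn\times Nn}}\ \frac1{nK}\sum_k\dist\big(WH_k^{(n)}\big)^2 .
\]
The channel is \emph{balanced} if all $r_k=r$, all $P_k=P$, and $\frac1K\sum_kH_kH_k^T=\frac rNI$.
\end{defn}

For a balanced channel, the average of $\tr(H_k^TXH_k)$ over $k$ is $\frac rN\tr X$. The inequality of arithmetic and geometric means then gives
\[
 U\le R_0:=\frac r2\log\frac PN .
\]

\begin{thm}\label{thm:rigid}
There is a rational $\gamma>0$, computable from $K$ and $N$, such that the following hold for every balanced channel.
\begin{enumerate}
\item[(a)] If $\Delta=0$, then $C\ge R_0$.
\item[(b)] If $\max\{\eps,\eta\}\le\gamma\Delta^4$, then $C^Q\le R_0-\gamma\Delta^4$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), take a sequence of matrices $W$, with time extensions $m$, and orthogonal matrices $O_k$ such that $\|WH_k^{(m)}-O_k\|^2/m\to0$. In Theorem~\ref{thm:inner} put
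\[
 A=\sqrt{r/N}\,W,\qquad G_k=\sqrt{P/r}\,I,\qquad E_k=\sqrt{P/N}\,\big(O_k-WH_k^{(m)}\big).
\]
Then $M_k=\sqrt{P/N}\,O_k$. By balance, $\|A\|^2=\frac1K\sum_k\|WH_k^{(m)}\|^2$. Hence $\tr\Sigma/(rm)\to1$, and $\limsup\frac1m\log\det\Sigma\le0$. So every sum-rate below $R_0$ is achievable.

Part (b) is proved in Appendix~\ref{a:rigid}, by constructing $W$ from the Fisher matrix of a code.
\end{proof}

\subsection{From Graphs to Channels}

Given a graph $\Gamma$, take the $N_0=3(|\mathcal V|+|\mathcal E|)$ \emph{points} $(v,c)$ and $(e,c)$, for $v\in\mathcal V$, $e\in\mathcal E$ and $c\in\mathbb Z_3$. Form the following list of \emph{triples}:
\begin{itemize}
\item $\{(v,0),(v,1),(v,2)\}$ for each vertex $v$, repeated $|\mathcal E|+1-\deg v$ times;
\item $\{(e,0),(e,1),(e,2)\}$ for each edge $e$, repeated $|\mathcal E|$ times;
\item $\{(u,c),(v,c),(e,c)\}$ for each edge $e=uv$ and each $c$, once.
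\end{itemize}
Let $K_0$ be the length of the list. The \emph{triple channel} has one receive antenna for each point and one user for each entry of the list. The matrix of a user consists of the three columns of $I_{N_0}$ indexed by its triple. Every point lies in exactly $|\mathcal E|+1\ge2$ triples, so with equal powers the channel is balanced. Let $\Delta_0$ be its defect.

For this channel, $W$ consists of one $3n\times n$ block $\omega_i$ for each point $i$. The product $WH_k^{(n)}$ is the square matrix $W_k$ formed by the three blocks of triple $k$. In the next two proofs, $o(\cdot)$ refers to a sequence that approaches an infimum.

\begin{lemma}\label{lem:graph}
If $q(\Gamma)=0$, then $\Delta_0=0$. In general, $q(\Gamma)\le16K_0|\mathcal E|\Delta_0$.
\end{lemma}

\begin{proof}
Suppose $q(\Gamma)=0$. By doubling the dimension, we may take the projections to be real, say on $\R^n$. The projections $\Pi'_{v,c}=\bigoplus_{a\in\mathbb Z_3}\Pi_{v,c+a}$ on $\R^{3n}$ have rank $n$ and sum to $I$ over $c$. Let $\omega_{v,c}$ be an isometry onto the range of $\Pi'_{v,c}$. Then $W_k$ is orthogonal for triples of the first kind.

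For $e=uv$ we have $\|\omega_{u,c}^T\omega_{v,c}\|=o(\sqrt n)$. Let $\omega_{e,c}$ be an isometry whose range is orthogonal to those of $\omega_{u,c}$ and $\omega_{v,c}$. For triples of the third kind, $\|W_k^TW_k-I\|=o(\sqrt n)$. Since $W_k$ is square, the same holds for $W_kW_k^T-I$, that is,
\[
 \|\Pi'_{u,c}+\Pi'_{v,c}+\omega_{e,c}\omega_{e,c}^T-I\|=o(\sqrt n).
\]
Summing over $c$ gives $\|W_kW_k^T-I\|=o(\sqrt n)$ for triples of the second kind. Hence $\Delta_0=0$.

Conversely, take any $W$ and put $\delta^2=\sum_k\dist(W_k)^2$. Let $\tilde\omega_{v,c}$ be the blocks of an orthogonal matrix nearest to $[\omega_{v,0}\ \omega_{v,1}\ \omega_{v,2}]$. The projections $\Pi_{v,c}=\tilde\omega_{v,c}\tilde\omega_{v,c}^T$ sum to $I_{3n}$. For an edge $uv$, the triple of the third kind shows that $\tilde\omega_{u,c}$ and $\tilde\omega_{v,c}$ are each within $2\delta$ of two isometries with orthogonal ranges. Hence $\tr(\Pi_{u,c}\Pi_{v,c})=\|\tilde\omega_{u,c}^T\tilde\omega_{v,c}\|^2\le16\delta^2$, and $q(\Gamma)\le16|\mathcal E|\delta^2/n$. Take the infimum over $W$.
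\end{proof}

\subsection{Reduction to Four Users}

\begin{lemma}\label{lem:four}
From $\Gamma$ one can compute four rational matrices of a balanced channel and a number $\Theta$, such that the defect $\Delta$ of these matrices satisfies $\Delta_0\le\Theta\Delta$, and $\Delta=0$ whenever $\Delta_0=0$.
\end{lemma}

\begin{proof}
\emph{A linear system.} An \emph{incidence} is a pair $(k,i)$ with point $i$ in triple $k$. Let $r=18K_0$, and write $\R^r$ as a sum of blocks $\R^3\oplus\R^3$, one for each incidence. We call the two summands the upper and lower halves. The coordinates of the lower half of block $(k,i)$ are labeled by the points of triple $k$. Define the following objects.
\begin{itemize}
\item $\Lambda$ is the diagonal matrix that equals $l$ times the identity on the $l$-th block.
\item $\mathcal Y$ is spanned by \emph{triple vectors} and \emph{point vectors}. A triple vector of $k$ has the same upper half in the three blocks $(k,\cdot)$, and is zero elsewhere. The point vector of $i$ has a one in lower coordinate $i$ of every block $(\cdot,i)$, and is zero elsewhere.
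\item $\mathcal S$ consists of the vectors whose upper half in block $(k,i)$ depends only on $i$, and whose lower half depends only on $k$.
\end{itemize}
Thus $\dim\mathcal Y=3K_0+N_0$ and $\dim\mathcal S=3K_0+3N_0$. Let the columns of $Y$ and $Z$ be orthonormal bases of $\mathcal Y$ and $\mathcal S^\perp$. Suppressing time extensions, consider the linear equations
\begin{equation}\label{eq:lin}
 M\Lambda+\Lambda M^T=0,\qquad M\Lambda^2-\Lambda^2M=0,\qquad Z^TMY=0
\end{equation}
in an $rn\times rn$ matrix $M$. The first two say that $M$ is block diagonal, with antisymmetric blocks
\[
 \begin{bmatrix}A_{k,i}&W_{k,i}\\-W_{k,i}^T&B_{k,i}\end{bmatrix}.
\]
The third says that $M$ maps $\mathcal Y$ into $\mathcal S$.

The image of a triple vector of $k$ vanishes outside the blocks $(k,\cdot)$, and every point lies in another triple. So the third equation forces $A_{k,i}=0$, and forces $W_{k,i}=W_k$ to be independent of $i$. Applied to the point vector of $i$, it forces the column block of $W_k$ labeled $i$ to be the same matrix $\omega_i$ for all triples $k$ that contain $i$. Thus every solution $M$ yields blocks $(\omega_i)$ for the triple channel. By considering the upper-half columns of $M$, we get
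\begin{equation}\label{eq:back}
 \textstyle\sum_k\dist(W_k)^2\le\dist(M)^2 .
\end{equation}
Conversely, any blocks $(\omega_i)$ yield a solution with $A_{k,i}=B_{k,i}=0$ and $\dist(M)^2=6\sum_k\dist(W_k)^2$.

\emph{The channel.} Let $N=2r+2N_0$ and $B=(I+\Lambda^2)^{-1/2}$. Define the $N\times r$ isometries
\[
 H_1=\begin{bmatrix}I\\0\\0\end{bmatrix},\quad
 H_2=\begin{bmatrix}0\\I\\0\end{bmatrix},\quad
 H_3=\begin{bmatrix}B\\\Lambda B\\0\end{bmatrix},\quad
 H_4=\begin{bmatrix}Z&0&0\\0&Y&0\\0&0&I_{2N_0}\end{bmatrix}.
\]
If $W=[\,I\ \ M\ \ M'\,]$ with $M$ orthogonal, then
\begin{equation}\label{eq:gram}
 (WH_3)^T(WH_3)-I=B(M\Lambda+\Lambda M^T)B,\qquad WH_4=[\,Z\ \ MY\ \ M'\,].
\end{equation}

Suppose $\Delta_0=0$. Then there are solutions of \eqref{eq:lin} within $o(\sqrt n)$ of orthogonal matrices $M$. These $M$ satisfy \eqref{eq:lin} up to $o(\sqrt n)$. Let $M'$ be an isometry whose range is orthogonal to those of $Z$ and $MY$. By \eqref{eq:gram}, $\Delta=0$.

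Conversely, suppose that $\dist(WH_k)\le\delta$ for $k=1,\dots,4$. The constants in $O(\cdot)$ below are computable from $\Gamma$ and do not depend on $n$. After multiplying $W$ on the left by an orthogonal matrix and changing it by $O(\delta)$, we have $W=[\,I\ \ M\ \ M'\,]$ with $M$ orthogonal. The operator norm of $WH_3$ is then at most $2$. By \eqref{eq:gram}, $M\Lambda+\Lambda M^T$ and $Z^TMY$ have norm $O(\delta)$. The first of these bounds implies that
\[
 \|M\Lambda^2-\Lambda^2M\|=\|(M\Lambda)(M\Lambda)^T-(M\Lambda)^T(M\Lambda)\|=O(\delta).
\]
So $M$ satisfies \eqref{eq:lin} up to $O(\delta)$.

Split $\R^{n\times n}$ into its symmetric and antisymmetric parts. On each of the two corresponding summands of $\R^{r\times r}\otimes\R^{n\times n}$, the linear map in \eqref{eq:lin} has the form $\mathcal L_\pm\otimes\mathrm{id}$, where $\mathcal L_\pm$ does not depend on $n$. The images of the two summands are orthogonal. The least nonzero singular values of $\mathcal L_\pm$ are computable algebraic numbers. Hence $M$ is within $O(\delta)$ of an exact solution. Applying \eqref{eq:back} to that solution gives $\Delta_0\le\Theta\Delta$ with a computable $\Theta$.

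\emph{Balance and rationality.} The defect depends only on the matrices $H_kH_k^T$. It is unchanged when all $H_k$ are multiplied on the left by one invertible matrix, and it is multiplied by four when each $H_k$ is replaced by $H_k\otimes I_4$.

By Lagrange's theorem, a positive rational $a$ is a sum of four rational squares. So $aI_4=SS^T$ for a rational matrix $S$ of quaternion multiplication. Combined with the $LDL^T$ decomposition, this shows that for any rational $\Pi\succeq0$, the matrix $\Pi\otimes I_4$ has the form $SS^T$ with $S$ rational and of full column rank.

The matrices $H_kH_k^T$ are projections onto rational subspaces, so they are rational, and their sum is nonsingular. We can therefore find rational matrices $\tilde H_k$ with $4r$ columns, and a rational invertible $S$, such that
\[
 \tilde H_k\tilde H_k^T=H_kH_k^T\otimes I_4,\qquad SS^T=\frac N{4r}\sum_kH_kH_k^T\otimes I_4 .
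\]
The four matrices $S^{-1}\tilde H_k$ have all the required properties.
\end{proof}

\begin{thm}\label{thm:unc}
No algorithm, given four rational channel matrices and a common integer power $P$, always outputs a number within one nat of $C$. The same holds for $C^Q$, with the integer $Q$ as part of the input.

If the number of users is unrestricted, then neither $C$ nor $C^Q$ can be computed to a prescribed precision, even when every $H_k$ consists of three columns of the identity matrix.
\end{thm}

\begin{proof}
Given $\Gamma$, construct the channel of Lemma~\ref{lem:four}. By Lemmas~\ref{lem:graph} and~\ref{lem:four}, $q(\Gamma)=0$ implies $\Delta=0$, while $q(\Gamma)\ge q_0$ implies $\Delta\ge\Delta_*$ for a computable rational $\Delta_*>0$. Choose an integer $P$, and then an integer $Q$, so that $\max\{\eps,\eta\}\le\min\{1,\gamma\Delta_*^4\}$. By Theorem~\ref{thm:rigid},
\[
 q(\Gamma)=0\ \Rightarrow\ C^Q\ge C\ge R_0,\qquad
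 q(\Gamma)\ge q_0\ \Rightarrow\ C\le C^Q\le R_0-\gamma\Delta_*^4 .
\]
Replacing $H_k$ by $H_k^{(L)}$ and $P$ by $LP$ only groups $L$ channel uses into one, so it multiplies $C$ and $C^Q$ by $L$. Take $L\gamma\Delta_*^4\ge3$. An approximation to within one nat would then distinguish the two cases, contradicting Theorem~\ref{thm:harris}. For the last statement, use the triple channel itself and the precision $\gamma\Delta_*^4/3$.
\end{proof}

\section{Discussion}\label{s:disc}

With general channel matrices, the high-SNR capacity of the MIMO DMAC depends on the relative position of the column spaces. For two users, principal angles describe this position and lead to an explicit formula. Four subspaces can already encode an undecidable problem. Theorem~\ref{thm:unc} therefore rules out every general capacity formula that can be evaluated by an algorithm, including a log-determinant optimization over a time extension of computable length. The proof works for every sufficiently large $P$, so the obstruction persists in the high-SNR limit.

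Two questions remain open. For three users with $2\le r\le N-2$, we have determined the high-SNR sum-capacity only to within $r/2$ nats, and we do not know whether it is computable. We also do not know whether, for equal ranks, the supremum of \eqref{eq:proj} over all time extensions always equals the high-SNR sum-capacity. It does for two users, and for $r\in\{1,N-1,N\}$.

\appendices

\section{Proof of Proposition~\ref{prop:outer}}\label{a:outer}

Let $b=\eps^{-1/2}+2\sum_k\|H_k\|\sqrt{P_k}$, so that $\eta=Nb\sqrt{2/Q}$. Every noise vector $\zeta$ to which we apply \eqref{eq:DDk} below satisfies
\[
 \E\big\|\textstyle\sum_lH_lx_l+\zeta\big\|^2\le nNb^2 .
\]
In particular, $h(y_1)\le\frac{nN}2\log\big(2\pi e(\sqrt{KQ}+b)^2\big)\le\frac{nN}2\log(2\pi eKQ)+n\eta$. By Fano's inequality, $n\sum_kR_k\le h(y_1)-h(y_1|T)+o(n)$. This proves \eqref{eq:fano}.

We need two further inequalities. The first is
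\begin{equation}\label{eq:DDk}
 D(\zeta)\le D_k(\zeta)+\eta .
\end{equation}
Let $u'=\sum_{l\ne k}u_l$, $s'=\sum_{l\ne k}s_l$ and $v=u_k+u'+\zeta$. By conditional independence and data processing,
\[
 h(v|T)-h(u_k+\zeta|T)=I(u';v|T)\ge I(s';v|T)\ge h(s')-h\big(s'-\tfrac{K-1}Kv\big).
\]
The last vector has second moment at most $nN\big(\sqrt{Q(K-1)/K}+b\big)^2$. The right side is therefore at least $\frac{nN}2\log K-n\eta$. This proves \eqref{eq:DDk}, and in particular \eqref{eq:single}.

The second is the dirty-paper bound of \cite{PZEK}. Let $\xi$ be an independent i.i.d.\ $\mathcal N(0,S)$ sequence, with $S\succ0$ of size $r_k$. Then
\[
 h(u_k+H_k\xi|T)\ge h(s_k|x_k+\xi,T)=h(s_k)-h(x_k+\xi|T)+h(\xi),
\]
and hence
\begin{equation}\label{eq:dpc}
 D_k(H_k\xi)\le\frac{r_k}2\log\frac{P_k+\tr S}{r_k}-\frac12\log\det S .
\end{equation}
Note also that adding independent noise cannot increase $D_k$.

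To prove \eqref{eq:in}, take $S=(\eps P_k/r_k)I$. By \eqref{eq:DDk} and \eqref{eq:dpc}, $D(z_t+H_k\xi)\le\frac{r_k}2\log(1+1/\eps)+\eta$. Applying (F5) conditionally on $T$ gives
\[
 g(t)\le\frac{r_k}2\log(1+\eps)+\eta+\frac1{2n}\E\log\det\Big(\frac1\eps I+\frac{P_k}{r_k}H_k^{(n)T}J_tH_k^{(n)}\Big).
\]
By the definition of $\eps$, we have $\eps^{-1}I\preceq\eps(P_k/r_k)H_k^TH_k$. This gives the first inequality in \eqref{eq:in}. The second follows from Fischer's inequality over the time instants and the concavity of $\log\det$.

To prove \eqref{eq:out}, write $z_t=z'+z''$, where $z'$ lies in the column space of $H_k^{(n)}$ and $z''$ is orthogonal to it. These two parts are independent, so
\[
 g(t)=D(z')-\tfrac1nI(z'';y_t|T).
\]
We have $z'=H_k\xi$ with $S=t(H_k^TH_k)^{-1}$, and $\tr S\le t\eps^2P_k\le\eps P_k$. By \eqref{eq:DDk} and \eqref{eq:dpc}, $D(z')\le\bC_k-\frac{r_k}2\log t+c_k$. By (F1), the Gaussian maximum-entropy bound and the same averaging as before,
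\[
 \tfrac1nI(z'';y_t|T)\ge-\tfrac12\log\det\big(V_k^{\perp T}(I-t\bar J_t)V_k^\perp\big).
\]
Together these prove \eqref{eq:out}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:rigid}(b)}\label{a:rigid}

Fix any code for a balanced channel, and put
\[
 \ell(t)=R_0-\tfrac r2\log t-g(t),\qquad\kappa=\eps+\eta+\max\{\ell(1),0\}.
\]
In this appendix, the constants in $O(\cdot)$ are computable from $K$ and $N$. They do not depend on $n$ or on the code. We prove that
\begin{equation}\label{eq:goal}
 \Delta=O(\kappa^{1/4}).
\end{equation}
This suffices. Indeed, \eqref{eq:goal} gives $\kappa\ge4\gamma\Delta^4$ for a suitable $\gamma$. If $\eps,\eta\le\gamma\Delta^4$, then $\ell(1)\ge2\gamma\Delta^4$, and \eqref{eq:fano} gives $C^Q\le R_0-\gamma\Delta^4$. Since $\Delta\le r$ (take $W=0$), we may assume that $\sqrt\kappa\le1/(8K)$.

\emph{Step 1: the deficit at lower noise levels.} Take $\bar U=R_0$ in \eqref{eq:psi}, so that $\psi(t)=t\exp\{(2\ell(t)+2c+N\eps t)/r\}$. Then $\psi(1)\le1+O(\kappa)$. By \eqref{eq:ode}, $\psi(t)-t$ is nonnegative and nondecreasing. So for $0<t\le1$,
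\begin{equation}\label{eq:profile}
 \psi(t)=t+O(\kappa),\qquad|\ell(t)|=O(\kappa/t),\qquad\int_0^1(\psi'-1)=O(\kappa).
\end{equation}

\emph{Step 2: each user alone has almost the same Fisher information as the sum.} Put $t_0=\sqrt\kappa$ and $t_1=1/(4K)$. Let $\xi_1,\dots,\xi_K$ be independent white Gaussian sequences of variance $t_0N/(Kr)$. By balance, $\sum_kH_k\xi_k\sim\mathcal N(0,t_0I)$. Consider
\[
 \Phi(\tau)=\frac1K\sum_kD_k(H_k\xi_k+z_{\tau/K})-g(t_0+\tau).
\]
With an independent copy of $z_{\tau/K}$ for each user, the vectors $u_k+H_k\xi_k+z_{\tau/K}$ are independent given $T$, and their sum is distributed as $y_{t_0+\tau}$. By (F3) and (F4), $\Phi$ is nonincreasing for $\tau>0$. Since noise cannot increase $D_k$ and $g$ is continuous, $\Phi(\tau)\le\Phi(0)$.

Balance gives $\sigma_{\min}(H_k)^2\le Kr/N$, and so $N/(KP)\le\eps^2$. By \eqref{eq:dpc},
\[
 D_k(H_k\xi_k)\le\frac r2\log\Big(1+\frac{KP}{Nt_0}\Big)=R_0-\frac r2\log\frac{t_0}K+O(\kappa).
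\]
With \eqref{eq:profile}, this gives $\Phi(0)\le\frac r2\log K+O(\sqrt\kappa)$.

Take $\tau=K(t_1-t_0)$. The covariance of $H_k\xi_k+z_{\tau/K}$ is then at most $t_1I$, and $t_0+\tau=Kt_1-O(\sqrt\kappa)$. Using \eqref{eq:profile} again,
\[
 \frac1K\sum_kg_k(t_1)\le g(t_0+\tau)+\frac r2\log K+O(\sqrt\kappa)=g(t_1)+O(\sqrt\kappa).
\]
Let $j_k=-2g_k'$. By (F2), $j_k\ge j$, and by \eqref{eq:single}, $g_k(1)\ge g(1)-\eta$. Hence $\sum_k\int_{t_1}^1(j_k-j)=O(\sqrt\kappa)$.

The functions $j_k-j$ and $\psi'-1$ are thus nonnegative, with integrals $O(\sqrt\kappa)$ over $[1/4,1]$. So there is $t\in[1/2,1]$ such that all of them are $O(\sqrt\kappa)$ at both $t$ and $t/2$. Fix this $t$. By \eqref{eq:ode} and \eqref{eq:profile},
\begin{equation}\label{eq:good}
 j(\tau)=\frac r\tau+O(\sqrt\kappa),\qquad j_k(\tau)-j(\tau)=O(\sqrt\kappa),\qquad\tau\in\{t/2,\,t\}.
\end{equation}

\emph{Step 3: the Fisher matrix is almost a projection.} We use projections of scores and Hermite expansions, in the manner of work on the entropic central limit theorem \cite{JB}. Let $\rho_\tau$ be the negative score of $y_\tau$ given $T$. Put $\varphi_\tau=\E[\rho_\tau|T,z_\tau]$ and $e_\tau=\rho_\tau-\varphi_\tau$.

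Let $\tau\in\{t/2,t\}$, and let $\mathsf P_k$ denote conditional expectation given $(T,z_\tau,u_k)$. The score of $u_k+z_\tau$ given $T$ is a function of these variables. So (F2) and \eqref{eq:good} give $\E\|\rho_\tau-\mathsf P_k\rho_\tau\|^2=O(n\sqrt\kappa)$. Since $u_1$ and $u_2$ are independent given $(T,z_\tau)$, we have $\mathsf P_1\mathsf P_2\rho_\tau=\varphi_\tau$. The operator $\mathsf P_1$ is a contraction, so the triangle inequality gives
\[
 \E\|e_\tau\|^2=O(n\sqrt\kappa).
\]
Moreover, $\E[e_\tau|T,z_{t/2},z_t]=0$. By (F2),
\begin{equation}\label{eq:corr}
 nj(t)=\E\,\rho_{t/2}^T\rho_t=\E\,\varphi_{t/2}^T\varphi_t+O(n\sqrt\kappa).
\end{equation}

Given $T$, expand $\varphi_t$ in Hermite polynomials of $z_t$. The constant term is zero. By (F1), the linear term is $J_tz_t$, whose second moment is $t\tr J_t^2$. Conditioning on $z_{t/2}$ multiplies the second moment of the term of degree $i$ by $2^{-i}$. Since $\E\|\varphi_\tau\|^2\le nj(\tau)$,
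\[
 \E\big\|\E[\varphi_t|T,z_{t/2}]\big\|^2\le\tfrac14\big(nj(t)+t\,\E\tr J_t^2\big).
\]
Apply $a^Tb\le\frac14\|a\|^2+\|b\|^2$ in \eqref{eq:corr}, with $a=\varphi_{t/2}$ and $b=\E[\varphi_t|T,z_{t/2}]$. With \eqref{eq:good}, this gives
\[
 t\,\E\tr J_t^2\ge3nj(t)-nj(t/2)-O(n\sqrt\kappa)=\frac{nr}t-O(n\sqrt\kappa).
\]
The matrix $X=tJ_t$ therefore satisfies $0\preceq X\preceq I$ and
\begin{equation}\label{eq:almost}
 \E\tr X=nr+O(n\sqrt\kappa),\qquad\E\tr(X-X^2)=O(n\sqrt\kappa).
\end{equation}

\emph{Step 4: construction of $W$.} Put $B_k=\frac NrH_k^{(n)T}(X+t\eps I)H_k^{(n)}$. The first inequality in \eqref{eq:in} says that
\[
 \E\log\det B_k\ge-2n(\ell(t)+c)\ge-O(n\kappa).
\]
By balance and \eqref{eq:almost}, $\frac1K\sum_k\E\tr B_k=nr+O(n\sqrt\kappa)$. Since $x-1-\log x\ge(\sqrt x-1)^2$,
\[
 \textstyle\sum_k\E\|B_k^{1/2}-I\|^2=O(n\sqrt\kappa).
\]
Fix a value of $T$ for which the nonnegative quantity $\tr(X-X^2)+\sum_k\|B_k^{1/2}-I\|^2$ is $O(n\sqrt\kappa)$. Let $L=\sqrt{N/r}\,X^{1/2}$. The Gram matrix of $LH_k^{(n)}$ differs from $B_k$ by $O(\eps)$ in operator norm. Hence
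\begin{equation}\label{eq:iso}
 \dist\big(LH_k^{(n)}\big)^2=O(n\sqrt\kappa),\qquad
 \tr X=\frac1K\sum_k\|LH_k^{(n)}\|^2=nr+O(n\kappa^{1/4}).
\end{equation}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $X$. We claim that
\begin{equation}\label{eq:tail}
 \sum_{i>rn}\lambda_i\le|\tr X-rn|+2\tr(X-X^2)=O(n\kappa^{1/4}).
\end{equation}
If all $\lambda_i$ with $i>rn$ are at most $1/2$, use $\lambda_i\le2\lambda_i(1-\lambda_i)$ for these $i$. Otherwise, $1-\lambda_i\le2\lambda_i(1-\lambda_i)$ for all $i\le rn$, and the left side equals $\tr X-rn+\sum_{i\le rn}(1-\lambda_i)$. This proves the claim.

Let $\Pi$ be the projection onto the first $rn$ eigenvectors of $X$. By balance, $\frac1K\sum_k\|(I-\Pi)LH_k^{(n)}\|^2$ equals the left side of \eqref{eq:tail}. With \eqref{eq:iso}, we get $\dist(\Pi LH_k^{(n)})^2=O(n\kappa^{1/4})$ for every $k$. Let $W$ be the $rn\times Nn$ matrix that represents $\Pi L$ in an orthonormal basis of the range of $\Pi$. Then $WH_k^{(n)}$ has the same singular values as $\Pi LH_k^{(n)}$, and \eqref{eq:goal} follows. \hfill$\blacksquare$

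\end{document}
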